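\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Proposition}{Proposition}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\En}{\operatorname{En}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}
\allowdisplaybreaks

\begin{document}

\title{A Sharp Computational RIP Threshold for the Recovery of\\ Sparse Signals and Low-rank Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

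\begin{abstract}
This paper asks how large the restricted isometry constant can be before compressed sensing and affine rank minimization become intractable. For $t\ge4/3$, Cai and Zhang showed that $\delta_{tk}<\omega_t=\sqrt{(t-1)/t}$ is the sharp condition for $\ell_1$ minimization to recover all $k$-sparse signals. We show that the limit for arbitrary polynomial-time algorithms lies only slightly higher, at $\delta^*(t)=(1+\omega_t)/(3-\omega_t)$. For $t=2$ this is $(7+4\sqrt2)/17\approx0.7445$.

Below $\delta^*(t)$, a convex program estimates every $k$-sparse signal with relative error bounded away from one. Above $\delta^*(t)$, no polynomial-time algorithm does even this. The lower bound is conditional, and is proved from each of two unrelated hypotheses. In the noiseless case it follows from the nearly exponential worst-case hardness of quadratic equations over $\FF_2$. With arbitrarily small constant noise it also follows from the spiked Wishart conjecture. Thus no efficient method improves the restricted condition number tolerated by $\ell_1$ minimization by more than an additive $1$. The same results hold for low-rank matrices and the nuclear norm.
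\end{abstract}

\section{Introduction}

Sparse signals and low-rank matrices are determined by few linear measurements. The value of this fact in signal processing and statistics comes from the existence of fast reconstruction methods, and a large literature seeks the weakest conditions on the measurements under which such methods work.

In compressed sensing the data are
\begin{equation}\label{eq:model}
y=A\beta+z,
\end{equation}
where $A\in\RR^{n\times p}$ is known, $\beta$ has at most $k$ nonzero entries, and $z$ is noise. In affine rank minimization they are $y=\cM(X)+z$, where $\cM$ is a known linear map and the matrix $X$ has rank at most $r$. The standard estimators minimize the $\ell_1$ norm \cite{CT} or the nuclear norm $\|\cdot\|_*$ \cite{RFP} subject to the data. The standard condition is the restricted isometry property (RIP).

\begin{Definition}
The restricted isometry constant $\delta_s^A$ is the least $\delta$ such that
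\[
(1-\delta)\|v\|_2^2\le\|Av\|_2^2\le(1+\delta)\|v\|_2^2
\]
for all $\lceil s\rceil$-sparse $v$. The constant $\delta_s^{\cM}$ is defined likewise, with rank in place of sparsity and the Frobenius norm in place of $\|v\|_2$.
\end{Definition}

Cand\`es \cite{Candes} proved that $\delta_{2k}^A<\sqrt2-1$ suffices for exact recovery by $\ell_1$ minimization. After many improvements, Cai and Zhang \cite{CZ} obtained the condition
\[
\delta_{tk}^A<\omega_t:=\sqrt{(t-1)/t},\qquad t\ge4/3,
\]
and its analogue for matrices. They showed that it is sharp, extending an example of Davies and Gribonval \cite{DG} for $t=2$. Zhang and Li \cite{ZL} settled the range $t<4/3$. These results are sharp for one estimator. Exhaustive search succeeds whenever $\delta_{2k}^A<1$, so they leave open whether a better algorithm could work in the whole range $1/\sqrt2\le\delta_{2k}^A<1$.

The known lower bounds do not answer this question. The hardness results for sparse approximation and regression in \cite{Nat,FKT,ZWJ,GVV} are not proved under an RIP promise. Lin, Mirrokni and Woodruff \cite{LMW} showed, under the Small-Set Expansion Hypothesis, that the output sparsity in sparse least squares cannot be a sublinear power of the restricted condition number. Their matrices have full column rank, so their result concerns fitting an arbitrary response and not recovering a signal. The results in \cite{Weed,DKWB} concern certifying the RIP, and those in \cite{BDT,KKMR} concern the sample complexity of regression with correlated Gaussian designs.

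In this paper we locate the RIP threshold for nontrivial estimation in polynomial time. Inputs are rational, and running time is measured in their bit length.

\begin{Definition}
An algorithm achieves \emph{weak recovery} at $(t,\delta)$ with noise level $\zeta\ge0$ if there is a constant $c\in(0,1)$ with the following property. Whenever \eqref{eq:model} holds with $\delta_{tk}^A\le\delta$ and $\|z\|_2\le\zeta\|A\beta\|_2$, its output on $(A,y,k)$ satisfies
\[
\|\hat\beta-\beta\|_2\le(1-c)\|\beta\|_2
\]
with probability at least $2/3$. The definition for matrices is the same, with the Frobenius norm.
\end{Definition}

Weak recovery only requires beating the estimator $\hat\beta=0$. A lower bound for it therefore applies to exact and to stable recovery. Any such bound needs a complexity assumption, and we use either of the following.

\medskip\noindent
{\bf Hypothesis A} (quadratic equations). No randomized algorithm decides whether a system of quadratic equations over $\FF$ in $N$ unknowns is solvable in time $2^{O(N/(\log N)^{1/5})}$ times a polynomial in the input length.

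\medskip\noindent
{\bf Hypothesis B} (spiked Wishart). Fix $\rho,\theta\in(0,1)$. Let $x_i=(\xi_i-\rho)/\sqrt{\rho(1-\rho)p}$ for $i\le p$, with independent $\xi_i\sim{\rm Bernoulli}(\rho)$, and replace $x$ by $0$ in the unlikely event $\theta\|x\|_2^2>1$. No randomized polynomial-time test distinguishes $\lceil p/2\rceil$ samples of $N(0,I)$ from $\lceil p/2\rceil$ samples of $N(0,I-\theta xx^T)$ with both error probabilities tending to zero.

\medskip
Hypothesis A is a worst-case statement. It is weaker than the usual assumption that quadratic systems need time $2^{\Omega(N)}$; for comparison, the algorithm of \cite{Dinur} takes time $O(2^{0.6943N})$. Section \ref{sec:disc} explains how it differs from the Exponential Time Hypothesis. Hypothesis B is a case of the conjecture that the spiked Wishart model is hard below its spectral threshold, for which Bandeira, Kunisky and Wein \cite{BKW} gave low-degree evidence.

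\begin{Theorem}\label{th:main}
Let $t\ge4/3$ and
\[
\delta^*(t)=\frac{1+\omega_t}{3-\omega_t}.
\]
The following hold both for sparse signals and for low-rank matrices.
\begin{itemize}
\item If $\delta<\delta^*(t)$, weak recovery at $(t,\delta)$ is possible in polynomial time, with some noise level $\zeta>0$.
\item If $\delta>\delta^*(t)$, then under Hypothesis A it is impossible in polynomial time, even with $\zeta=0$. Under Hypothesis B it is impossible in polynomial time with any fixed $\zeta>0$.
\end{itemize}
\end{Theorem}

The threshold is close to the Cai--Zhang bound, since $\delta^*(t)-\omega_t=(1-\omega_t)^2/(3-\omega_t)$.
\begin{center}
\begin{tabular}{l|ccc}
 & $t=2$ & $t=3$ & $t=4$\\\hline
$\ell_1$ minimization recovers exactly below & $0.7071$ & $0.8165$ & $0.8660$\\
every efficient method fails above & $0.7445$ & $0.8319$ & $0.8744$\\
exhaustive search recovers exactly below & $1$ & $1$ & $1$
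\end{tabular}
\end{center}
In terms of the restricted condition number $\kappa=(1+\delta)/(1-\delta)$, the first two rows are
\[
\kappa=(\sqrt t+\sqrt{t-1})^2\qquad\text{and}\qquad\kappa=(\sqrt t+\sqrt{t-1})^2+1 .
\]

The main difficulty is the noiseless lower bound. The reduction must keep the RIP promise with a sharp constant, although it does not know the signal. It needs a matrix that annihilates one hidden sparse vector and is otherwise almost an isometry on sparse vectors. We build one from the Walsh--Hadamard transform. The transform exchanges the indicators of a subspace and its annihilator, which is the equality case of the uncertainty principle \cite{DS}; subspaces were also used in \cite{BLLMR} to defeat the RIP for subsampled Hadamard matrices. Our key tool, Lemma \ref{lm:stray}, shows that after a symmetrization only subspaces that pass prescribed tests can matter. We then encode a quadratic system in such tests.

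Sections \ref{sec:cs} and \ref{sec:armp} state the results for sparse signals and for matrices. Section \ref{sec:disc} discusses the hypotheses and what remains open. All proofs are in Section \ref{sec:proofs}.

\section{Compressed Sensing}\label{sec:cs}

We begin with the algorithm, which is $\ell_1$ minimization inside a small Euclidean ball. For a constant $\lambda\in(0,1/2]$ put
\[
\zeta=\lambda/9,\qquad R=\lambda\|y\|_2/3,\qquad\cC=\{x:\|Ax-y\|_2\le2\zeta\|y\|_2\}.
\]
Let $x_0$ be the point of $\cC$ of least Euclidean norm, and set
\begin{equation}\label{eq:est}
\hat\beta=\begin{cases}x_0&\text{if }\|x_0\|_2\ge R/2,\\
\arg\min\{\|x\|_1:x\in\cC,\ \|x\|_2\le R\}&\text{otherwise.}\end{cases}
\end{equation}

\begin{Theorem}\label{th:alg}
Let $t\ge4/3$ and $\delta<\delta^*(t)$. There is $\lambda=\lambda(t,\delta)$ such that, whenever $\delta_{tk}^A\le\delta$ and $\|z\|_2\le\zeta\|A\beta\|_2$,
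\[
\|\hat\beta-\beta\|_2^2\le\Big(1-\frac{\lambda^2(1-\delta)}{144}\Big)\|\beta\|_2^2 .
\]
\end{Theorem}

We next turn to the lower bounds. Both are unconditional reductions.

\begin{Theorem}\label{th:mq}
Let $t\ge4/3$ and $\delta>\delta^*(t)$. Suppose that a polynomial-time algorithm achieves noiseless weak recovery at $(t,\delta)$, even only for signals with entries in $\{0,1\}$. Then Hypothesis A is false.
\end{Theorem}

\begin{Theorem}\label{th:wishart}
Let $t\ge4/3$, $\delta>\delta^*(t)$ and $\zeta>0$. Suppose that a polynomial-time algorithm achieves weak recovery at $(t,\delta)$ with noise level $\zeta$. Then Hypothesis B is false.
\end{Theorem}

\begin{Remark}{\rm
Theorem \ref{th:mq} remains true if the algorithm works only for matrices with $n=O(k\log p)$ rows, where the constant depends on $t$ and $\delta$. Indeed, multiplying $A$ and $y$ by a normalized random sign matrix with that many rows changes $\delta^A_{tk}$ by an arbitrarily small constant, with high probability, by the union bound of \cite{BDDW}.}
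\end{Remark}

Both reductions produce a matrix of the following kind. We write $1_S$ for the indicator vector of a set $S$.

\begin{Definition}\label{df:conceal}
Let $S\subseteq[p]$ and $|S|=k$. A matrix $B$ with $p$ columns \emph{$\varepsilon$-conceals $S$ at order $j$} if every principal submatrix of $I-B^TB-H_0$ of size at most $j$ has spectral norm at most $\varepsilon$, where either
\[
{\rm(a)}\ \ H_0=\frac1k1_S1_S^T\qquad\text{or}\qquad{\rm(b)}\ \ H_0=\frac2k\big(1_{S_1}1_{S_2}^T+1_{S_2}1_{S_1}^T\big).
\]
In case {\rm(b)}, $S_1,S_2$ is a partition of $S$ into equal halves.
\end{Definition}

Such a $B$ nearly annihilates $1_S$, so it is far from having the RIP. One extra measurement, the sum of the entries, restores the RIP and reveals only $|S|$. With $s=\lceil tk\rceil$, the measurement matrix is
\begin{equation}\label{eq:A}
Av=\sqrt{\frac2{3-\omega_t}}\,\Big(\frac1{\sqrt s}\sum_iv_i,\ Bv\Big).
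\end{equation}
Its restricted isometry constant is computed in the next section, together with that of its matrix version.

\section{Affine Rank Minimization}\label{sec:armp}

For $Z\in\RR^{p\times p}$, let ${\rm diag}(Z)$ and ${\rm off}(Z)$ be the vectors of its diagonal and off-diagonal entries. Define
\begin{equation}\label{eq:M}
\cM(Z)=\sqrt{\frac2{3-\omega_t}}\,\Big(\frac{\tr Z}{\sqrt s},\ B\,{\rm diag}(Z),\ {\rm off}(Z)\Big).
\end{equation}

\begin{Lemma}\label{lm:rip}
Let $t\ge4/3$ and $\delta>\delta^*(t)$. There is $\varepsilon>0$ such that the following holds for all large $k$, with $s=\lceil tk\rceil$. If $B$ $\varepsilon$-conceals a set of size $k$ at order $2s$, then $\delta_{tk}^A\le\delta_{tk}^{\cM}\le\delta$. This remains true if the square roots in \eqref{eq:A} and \eqref{eq:M} are replaced by rationals with relative error at most $\varepsilon$.
\end{Lemma}

The signal $1_S$ becomes a diagonal projection of rank $k$. This gives the following result, which completes Theorem \ref{th:main}.

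\begin{Proposition}\label{pr:matrix}
Theorem \ref{th:alg} holds for matrices of rank at most $r$ under the condition $\delta^{\cM}_{tr}\le\delta$, with the nuclear and Frobenius norms in \eqref{eq:est}. Theorems \ref{th:mq} and \ref{th:wishart} hold for matrix recovery, even if $X$ is promised to be an orthogonal projection.
\end{Proposition}

\section{Discussion}\label{sec:disc}

The threshold $\delta^*(t)$ is sharp for weak recovery. For exact recovery, Theorem \ref{th:main} and \cite{CZ} place the polynomial-time threshold in the interval $[\omega_t,\delta^*(t)]$, under Hypothesis A. The length of this interval is below $0.038$ at $t=2$ and is asymptotic to $1/(8t^2)$. We do not determine the position of the threshold within it. The rank in our hard instances grows with the dimension, so the case of fixed rank also remains open.

Refutations of the Exponential Time Hypothesis, giving $2^{o(N)}$ algorithms for 3-SAT, have recently been announced \cite{OAI,MP}. Such a bound does not by itself contradict Hypothesis A. Dense quadratic systems are not known to reduce to 3-CNF formulas in $O(N)$ variables, and Hypothesis A excludes only a specific saving in the exponent. We do not know whether those methods can be extended to refute it. Theorem \ref{th:wishart} is insensitive to this question, because Hypothesis B asserts only superpolynomial hardness. It would be of great interest to derive the lower bound from ${\rm NP}\not\subseteq{\rm BPP}$.

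\section{Proofs}\label{sec:proofs}

We first prove the two results that determine the constant $\delta^*(t)$, and then Theorem \ref{th:wishart}. Three further lemmas lead to Theorem \ref{th:mq}.

\pf{Lemma \ref{lm:rip}}
Restricting $\cM$ to diagonal matrices gives $\delta_{tk}^A\le\delta_{tk}^{\cM}$. Let $Z$ have rank at most $s$ and $\|Z\|_F=1$. Put $v={\rm diag}(Z)$, $H=I-B^TB$, $t'=s/k\ge4/3$ and $\omega=\omega_{t'}$. Then
\begin{equation}\label{eq:form}
\frac{3-\omega_t}2\,\|\cM(Z)\|_2^2=1+\frac{(\tr Z)^2}s-v^THv .
\end{equation}
Let $P$ be the projection onto the column space of $Z$, and $w_i=P_{ii}$. Since $v_i=\langle Pe_i,Ze_i\rangle$, we have $v_i^2\le w_i\|Ze_i\|_2^2$. With the convention $0/0=0$,
\begin{equation}\label{eq:w}
0\le w_i\le1,\qquad\sum_iw_i\le s,\qquad\sum_iv_i^2/w_i\le1 .
\end{equation}

We first replace $H$ by $H_0$, using a sparse representation in the spirit of \cite{CZ}. The vector $w$ is a convex combination of indicators of sets of size at most $s$. So there is a random set $J$ with $|J|\le s$ and $\Pr(i\in J)=w_i$. The vector $\tilde v_i=v_i1_J(i)/w_i$ has mean $v$, and $\EE\|\tilde v\|_2^2\le1$. Taking an independent copy $\tilde v'$,
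\begin{equation}\label{eq:err}
|v^T(H-H_0)v|=|\EE\,\tilde v^T(H-H_0)\tilde v'|\le\varepsilon .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
-\omega\le\frac{(\tr Z)^2}s-v^TH_0v\le1 .
\end{equation}
Suppose $[p]$ is split into groups $G_j$, and $W_j\ge\sum_{i\in G_j}w_i$. By \eqref{eq:w} and Cauchy--Schwarz we can write $\sum_{i\in G_j}v_i=\sqrt{W_j}\,q_j$ with $\sum_jq_j^2\le1$.

For the lower bound use the groups $S,S^c$, with $W_1=\sum_{i\in S}w_i=uk$ and $W_2=s-W_1$. Here $0\le u\le1$. In both cases of Definition \ref{df:conceal}, $v^TH_0v\le(1_S^Tv)^2/k=uq_1^2$. Also $(\tr Z)^2/s=(a^Tq)^2$, where $a=(\sqrt{u/t'},\sqrt{1-u/t'})$. The $2\times2$ matrix $aa^T-ue_1e_1^T+\omega I$ has positive trace, and its determinant is
\[
\omega^2+(1-u)\omega-u\Big(1-\frac u{t'}\Big)=(1-u)\Big(1+\omega-\frac{1+u}{t'}\Big).
\]
This is nonnegative because $(1+u)/t'\le3/2\le1+\omega$. The matrix is therefore positive semidefinite, which proves the lower bound.

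The upper bound in case (a) follows from $(a^Tq)^2\le1$. In case (b) use the groups $S_1,S_2,S^c$, with $W_j=\sum_{i\in S_j}w_i=u_jk/2$ for $j=1,2$, and $W_3=s-W_1-W_2$. Then $0\le u_j\le1$ and $v^TH_0v=2\sqrt{u_1u_2}\,q_1q_2$. We may assume $q_1q_2<0$ and $u_1u_2>0$, since otherwise $v^TH_0v\ge0$. By Cauchy--Schwarz,
\[
\frac{(\tr Z)^2}s\le\frac{(\sqrt{u_1}q_1+\sqrt{u_2}q_2)^2}{u_1+u_2}+q_3^2
\le1-\frac{(\sqrt{u_2}q_1-\sqrt{u_1}q_2)^2}{u_1+u_2}\le1-2\sqrt{u_1u_2}\,|q_1q_2| .
\]
This proves \eqref{eq:claim}.

Thus \eqref{eq:form} lies in $[1-\omega-\varepsilon,\,2+\varepsilon]$. As $k\to\infty$ we have $\omega\to\omega_t$, and
\[
\frac{2(1-\omega_t)}{3-\omega_t}=1-\delta^*(t),\qquad\frac4{3-\omega_t}=1+\delta^*(t).
\]
Rational approximation multiplies $\|\cM(Z)\|_2^2$ by $1+O(\varepsilon)$. The lemma follows.\quad$\square$

\pf{Theorem \ref{th:alg}}
By homogeneity assume $\|\beta\|_2=1$. Put $Q=(\sqrt t+\sqrt{t-1})^2=(1+\omega_t)/(1-\omega_t)$, so that $\delta^*(t)=Q/(Q+2)$. Since $\delta<\delta^*(t)$, we can choose $\lambda\in(0,1/2]$ with
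\begin{equation}\label{eq:lambda}
(1-\delta)(1-\lambda)^2>2\delta(1+\lambda)^2/Q+2\lambda^2+5\lambda .
\end{equation}
We claim that no $x$ satisfies all of
\begin{equation}\label{eq:decoy}
\|Ax-A\beta\|_2\le\lambda,\qquad\|x\|_2\le\lambda,\qquad\|x\|_1\le(1+\lambda)\sqrt k .
\end{equation}
Suppose that one does. We use Maurey's sampling argument. Let $U$ equal $\|x\|_1{\rm sign}(x_i)e_i$ with probability $|x_i|/\|x\|_1$ (and $U=0$ if $x=0$). Let $U_j$ be the average of $j$ independent copies of $U$. Put
\[
V=\EE\|U-x\|_2^2\le(1+\lambda)^2k,\qquad V_A=\EE\|A(U-x)\|_2^2 .
\]
Let $s=\lceil tk\rceil$, $a=\sqrt s$ and $b=\sqrt{s-k}$. The vectors $Z=(a+b)\beta-bU_{s-k}$ and $Z'=aU_s$ are $s$-sparse, and
\begin{align*}
\EE\|Z\|_2^2&\ge(a+b)^2(1-\lambda)^2+V,&\EE\|AZ\|_2^2&=\|aAx+(a+b)A(\beta-x)\|_2^2+V_A,\\
\EE\|Z'\|_2^2&\le a^2\lambda^2+V,&\EE\|AZ'\|_2^2&=\|aAx\|_2^2+V_A .
\end{align*}
Since $\|Ax\|_2\le2$, we get $\EE\|AZ\|_2^2\le\EE\|AZ'\|_2^2+5\lambda(a+b)^2$. The RIP now gives
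\[
(1-\delta)\big((a+b)^2(1-\lambda)^2+V\big)\le(1+\delta)(a^2\lambda^2+V)+5\lambda(a+b)^2 .
\]
Dividing by $(a+b)^2\ge Qk$ contradicts \eqref{eq:lambda}. This proves the claim.

We have $\sqrt{1-\delta}/2\le\|y\|_2\le9/4$. Hence $\lambda\sqrt{1-\delta}/6\le R\le\lambda$. Moreover $\beta\in\cC$, and every $x\in\cC$ has $\|Ax-A\beta\|_2\le4\zeta\|y\|_2\le\lambda$. In the first case of \eqref{eq:est}, convexity of $\cC$ gives $\|\hat\beta-\beta\|_2^2\le1-\|x_0\|_2^2\le1-R^2/4$.

In the second case the claim gives $\|\hat\beta\|_1>\|\beta\|_1+\lambda\sqrt k$. Suppose $2\langle\hat\beta,\beta\rangle\le3R^2/2$, and put $\theta=R^2/2$. Then
\[
\|(1-\theta)\hat\beta+\theta\beta\|_2^2\le R^2(1-\theta)(1+\theta/2)+\theta^2\le R^2 .
\]
So $(1-\theta)\hat\beta+\theta\beta$ is feasible, and it lowers the $\ell_1$ norm by at least $\theta\lambda\sqrt k$. This is impossible. Hence $\|\hat\beta-\beta\|_2^2\le1+R^2-3R^2/2=1-R^2/2$. Both cases give the stated bound. Both also have a constant margin, so approximate solutions of the two convex programs suffice for weak recovery.\quad$\square$

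\medskip
In both reductions the estimate is used in the same way. Suppose $\|\hat\beta-1_S\|_2\le(1-c)\sqrt k$, and let $J=\{i:\hat\beta_i\ge c/2\}$. Then
\begin{equation}\label{eq:J}
|J|\le16k/c^2,\qquad|J\cap S|\ge ck/2 .
\end{equation}
The first bound follows from $\|\hat\beta\|_2\le2\sqrt k$. The second follows from $|S\setminus J|(1-c/2)^2\le(1-c)^2k$.

\pf{Theorem \ref{th:wishart}}
Let $c$ be the constant of the algorithm. Choose $\varepsilon<\min\{c^4/128,\ \zeta^2/(4t)\}$ small enough for Lemma \ref{lm:rip}. Put $C=\max\{4t+4,\,32/c^2\}$ and $j=C\rho p$. Let $B$ be the matrix whose rows are the $n=\lceil p/2\rceil$ samples divided by $\sqrt n$, rounded to polynomial precision. Let $\Sigma\preceq I$ be their covariance.

By Gaussian covariance estimation and a union bound over supports \cite{Ver}, with probability $1-o(1)$ all principal submatrices of $B^TB-\Sigma$ of size at most $j$ have norm $O(\sqrt{C\rho\log(1/\rho)})$. In the spiked case let $S=\{i:\xi_i=1\}$, so that $k=|S|=(1+o(1))\rho p$ with high probability. For a $j$-sparse unit vector $v$,
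\[
\langle x,v\rangle=\frac{1_S^Tv-\rho\sum_iv_i}{\sqrt{\rho(1-\rho)p}}=\frac{1_S^Tv}{\sqrt k}+O(\rho\sqrt C)+o(1).
\]
Fix $\rho$ small enough and $\theta$ close enough to $1$. Then, with probability $1-o(1)$, we have $\|Bv\|_2^2\ge(1-\varepsilon)\|v\|_2^2$ for all $j$-sparse $v$ in the null case, while $B$ $\varepsilon$-conceals $S$ at order $j$ in the spiked case, with $H_0$ of type (a).

For each $k\le2\rho p$, form $A$ as in \eqref{eq:A}. Let $y$ have the first coordinate that $A$ assigns to every indicator of a $k$-set, and all other coordinates zero. Run the algorithm $p$ times on $(A,y,k)$, stopping each run at its polynomial time bound. Declare a spike if some output gives a set $J$ with $|J|\le j$ and $\|B1_J\|_2^2<(1-\varepsilon)|J|$.

With probability $1-o(1)$ this does not happen in the null case. In the spiked case take $k=|S|$. Lemma \ref{lm:rip} gives $\delta^A_{tk}\le\delta$. Also $\|B1_S\|_2^2\le\varepsilon k$, so the relative noise is at most $(1+O(\varepsilon))\sqrt{\varepsilon s/k}\le\zeta$. Thus some run satisfies \eqref{eq:J} with probability $1-o(1)$. For that run,
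\[
\|B1_J\|_2^2\le(1+\varepsilon)|J|-|J\cap S|^2/k\le(1+\varepsilon-c^4/64)|J|<(1-\varepsilon)|J|.\quad\square
\]

\medskip
We now prepare for Theorem \ref{th:mq}. Let $E=\FF^{2D}$ and $k_0=2^{Dm}$. Identify $E^m$ with the $2D\times m$ matrices over $\FF$; it has $k_0^2$ elements. The group $G={\rm GL}_m(\FF)$ acts on it by right multiplication, and ``invariant'' will refer to this action. For $f:E^m\to\RR$ define
\[
Ff(X)=\frac1{k_0}\sum_{X'}(-1)^{\tr(X^TX')}f(X'),\qquad Tf(X)=\EE_{g\in G}f(Xg).
\]
The map $F$ is symmetric and orthogonal. The map $T$ is an orthogonal projection. They commute, since $G$ is closed under inverse transposition.

Put $Y=TF$. Let $\Omega(X,X')$ be $1$ if $X^TX'=0$ and $0$ otherwise. Then
\begin{equation}\label{eq:Y}
k_0Y(X,X')=1\ \text{ if }X^TX'=0,\qquad|k_0Y(X,X')|\le2^{1-m}\ \text{ otherwise.}
\end{equation}
Indeed $k_0Y(X,X')=\EE_g(-1)^{\sum_ig_i\cdot Z_i}$, where $g_i$ and $Z_i$ are the columns of $g$ and $X^TX'$. Suppose $Z_i\ne0$, and condition on the other columns of $g$. They span a uniformly random hyperplane, and $g_i$ is uniform on its complement. The conditional mean is zero unless this hyperplane is $Z_i^\perp$, which has probability $1/(2^m-1)$.

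The additive energy of $f$ is
\[
\En(f)=\sum_{X_1+X_2+X_3+X_4=0}f(X_1)f(X_2)f(X_3)f(X_4)=k_0^2\|Ff\|_4^4 .
\]
We use the following standard consequence of the Balog--Szemer\'edi--Gowers and Freiman--Ruzsa theorems \cite{TV}. For every $K$ there is $K'$, independent of $n$, with this property: if $\cA\subseteq\FF^n$ is nonempty and $\En(1_\cA)\ge|\cA|^3/K$, then some coset of a subspace of size at most $K'|\cA|$ contains at least $|\cA|/K'$ points of $\cA$.

\begin{Lemma}\label{lm:structure}
For all $C,\varepsilon>0$ there is $K$ such that the following holds for all $m\ge K$ and all $D$. If $\cA\subseteq E^m$ is invariant, $|\cA|\le Ck_0$ and $\En(1_\cA)\ge\varepsilon k_0^3$, then $|\cA\cap L^m|\ge k_0/K$ for some subspace $L\subseteq E$ of dimension exactly $D$.
\end{Lemma}

\pf{Lemma \ref{lm:structure}}
All implied constants depend only on $C$ and $\varepsilon$. Since $\En(1_\cA)\le|\cA|^3$, we have $|\cA|\asymp k_0$. So there are a subspace $W\subseteq E^m$ with $|W|\asymp k_0$ and a coset $Q$ of $W$ with $|Q\cap\cA|\gtrsim k_0$. The sets $(Q\cap\cA)g$ all lie in $\cA$. By Cauchy--Schwarz,
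\[
\EE_g|W\cap Wg|=\EE_{g,h}|Wg\cap Wh|\ge\EE_{g,h}|Qg\cap Qh\cap\cA|\ge|Q\cap\cA|^2/|\cA|\gtrsim|W| .
\]
Consider the invariant metric $\partial(U,V)=2\dim(U+V)-\dim U-\dim V$ on subspaces. By the last display, there are constants $c_1,c_2>0$ such that $\Sigma=\{g:\partial(W,Wg)\le c_1\}$ has density at least $c_2$ in $G$. This set is symmetric and contains the identity. It generates a subgroup of index at most $1/c_2$. For large $m$ the group $G$ is simple of order greater than $\lceil1/c_2\rceil!$, so this subgroup is $G$. The Cayley graph of $\Sigma$ has diameter at most $3/c_2$, because the neighborhoods of every third vertex on a shortest path are disjoint. Hence $\partial(W,Wg)=O(1)$ for all $g\in G$.

An almost invariant subspace is close to an invariant one \cite{BL,KP}; we include the short argument. The function $\phi(U)=\EE_g\partial(U,Wg)$ is invariant, and
\[
\phi(U+U')+\phi(U\cap U')\le\phi(U)+\phi(U').
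\]
So a sum of minimizers is a minimizer, and the largest minimizer $W'$ is invariant. It satisfies $\partial(W',W)=\phi(W')\le\phi(W)=O(1)$.

Since $G$ spans the algebra of all $m\times m$ matrices, $W'=L^m$ for a subspace $L\subseteq E$. From $|m\dim L-mD|=O(1)$ we get $\dim L=D$ for large $m$. The set $Q$ is covered by $O(1)$ cosets of $L^m$, so one of them contains $\gtrsim k_0$ points of $\cA$. A coset other than $L^m$ is a nonzero matrix in $(E/L)^m$, and its orbit has at least $2^m-1$ elements. Such a coset would force $|\cA|\gtrsim2^mk_0$, which fails for large $m$. So the coset is $L^m$.\quad$\square$

\medskip
A \emph{pair of tests} is a pair of sets $\cT_1,\cT_2\subseteq E^3$. Call a subspace $L\subseteq E$ \emph{plausible} if $\dim L=D$, more than $7/8$ of $L^3$ lies in $\cT_1$, and more than $7/8$ of $(L^\perp)^3$ lies in $\cT_2$. Call it \emph{valid} if, moreover, $L^3\subseteq\cT_1$ and $(L^\perp)^3\subseteq\cT_2$.

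Let $\cV_i$ be the set of $X\in E^m$ such that every triple of vectors in the column span of $X$ lies in $\cT_i$. These sets are invariant. Form a bipartite graph on disjoint copies of $\cV_1$ and $\cV_2$, joining $X$ to $X'$ if $X^TX'=0$. An edge is \emph{stray} if it does not lie in $L^m\times(L^\perp)^m$ for any plausible $L$.

\begin{Lemma}\label{lm:stray}
Let $C,\varepsilon>0$. For all $m\ge m_0(C,\varepsilon)$, all $D$ and all pairs of tests, any sets $\cA\subseteq\cV_1$ and $\cB\subseteq\cV_2$ of size at most $Ck_0$ span at most $\varepsilon k_0^2$ stray edges.
\end{Lemma}

\pf{Lemma \ref{lm:stray}}
Let $\nu(X)$ be the number of stray edges from $X$ to $\cB$, with $\nu=0$ outside $\cV_1$. This function is invariant, and $0\le\nu\le\Omega1_\cB$. The quantity to be bounded is $\langle f,\nu\rangle$, where $f=T1_\cA$. Choose $\varepsilon_1$ with $2\varepsilon_1^{1/4}C^{3/4}=\varepsilon/2$. For any invariant $h\ge0$ with $\En(h)\le\varepsilon_1k_0^3$, \eqref{eq:Y} and H\"older's inequality give
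\begin{equation}\label{eq:low}
\langle h,\nu\rangle\le k_0\langle Fh,1_\cB\rangle+2^{1-m}\|h\|_1|\cB|
\le\varepsilon_1^{1/4}C^{3/4}k_0^2+2^{1-m}Ck_0\|h\|_1 .
\end{equation}

Put $\eta=\varepsilon_1/C^3$. The function $h_1=f\cdot1_{\{f<\eta\}}$ is invariant, and $\En(h_1)\le\eta\|f\|_1^3\le\varepsilon_1k_0^3$. The set $\{f\ge\eta\}$ is invariant and has size at most $Ck_0/\eta$. As long as its energy is at least $\varepsilon_1k_0^3$, apply Lemma \ref{lm:structure} and delete from it the invariant set $L^m$ so obtained. This stops after at most $K_1=K_1(C,\varepsilon)$ steps. Since $f\le1$, we obtain
\[
f\le h_1+h_2+\sum_j1_{L_j^m},
\]
with at most $K_1$ subspaces $L_j$ of dimension $D$. Both $h_1$ and $h_2$ satisfy \eqref{eq:low}, and $\|h_i\|_1=O_{C,\varepsilon}(k_0)$.

Fix $L=L_j$. A vertex $X'\notin(L^\perp)^m$ has a column outside $L^\perp$, so it has at most $2^{-m}k_0$ neighbors in $L^m$. Now consider the edges in $L^m\times(L^\perp)^m$. If $L$ is plausible, none is stray. If it is not, splitting the columns into disjoint triples shows that $|L^m\cap\cV_1|$ or $|(L^\perp)^m\cap\cV_2|$ is at most $(7/8)^{\lfloor m/3\rfloor}k_0$. Altogether,
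\[
\langle f,\nu\rangle\le\Big(\frac\varepsilon2+O_{C,\varepsilon}\big(2^{-m}+(7/8)^{\lfloor m/3\rfloor}\big)\Big)k_0^2 .\quad\square
\]

\medskip
The next lemma stores about $\ell h^2/2$ bits in a subspace of dimension $4\ell h$. This is the source of the saving in the exponent. We use repeatedly that a nonzero linear, bilinear or trilinear map over $\FF$ is nonzero on at least $1/8$ of its inputs. Hence a test of this form that holds on more than $7/8$ of $L^3$ holds on all of $L^3$.

\begin{Lemma}\label{lm:store}
Let $\ell$ be large, $h\ge1$, $2^h\le\sqrt\ell$ and $D=4\ell h$. In time $2^{O(D)}$ one can construct a pair of tests and a linear map $\pi$ on $E$ with the following properties. The plausible subspaces are in bijection $M\mapsto L(M)$ with the tuples $M=(M_1,\dots,M_\ell)$ of symmetric $h\times h$ matrices over $\FF$. Each $L(M)$ is valid, and
\[
\pi(L(M))=\{(a,M_1a,\dots,M_\ell a):a\in\FF^h\}.
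\]
\end{Lemma}

\pf{Lemma \ref{lm:store}}
Varshamov's greedy construction gives, in time $2^{O(\ell)}$, a systematic linear code $\mathcal K\subseteq\FF^{2\ell}$ of dimension $\ell$ and distance greater than $\sqrt\ell$. Encoding entry by entry extends $M$ to a tuple $(M_1,\dots,M_{2\ell})$ of symmetric matrices. Write $E=E_1\oplus E_2\oplus E_3$, where
\[
E_1=\{(a_i,\sigma_i)_{i\le2\ell}\},\qquad E_2=\{(a,(\tau_i)_{i\le2\ell})\},\qquad E_3=\FF^{2\ell h-h},
\]
and $a_i,\sigma_i,a,\tau_i\in\FF^h$. The total dimension is $8\ell h=2D$. Let $\pi$ return $(a,\tau_1,\dots,\tau_\ell)$. Define $L(M)$ by the equations $\sigma_i=M_ia_i$ and $\tau_i=M_ia$ for all $i$. Its dimension is $D$.

On $\FF^h\times\FF^h$ use the symplectic form $[(a,\sigma),(a',\sigma')]=a\cdot\sigma'+\sigma\cdot a'$. Isotropic subspaces have dimension at most $h$, and the graph of a matrix is isotropic exactly when the matrix is symmetric. Let $\cT_1$ consist of the triples $(v,v',v'')$ such that:
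\begin{enumerate}
\item[(i)] for each $i$, both $(a_i,\sigma_i)$ and $(a,\tau_i)$ are orthogonal under $[\cdot,\cdot]$ to both $(a_i',\sigma_i')$ and $(a',\tau_i')$;
\item[(ii)] each of the $h$ coordinates of $(\tau_i)_{i\le2\ell}$ is a codeword of $\mathcal K$;
\item[(iii)] there is no $i$ with $a_i=0$ and $\sigma_i\ne0$.
\end{enumerate}
Let $\cT_2$ require only that $[(a_i,\sigma_i),(a_i',\sigma_i')]=0$ for each $i$. The annihilator of the graph of $M_i$ is $\{(M_i\sigma,\sigma)\}$, which is isotropic. So $L(M)$ is valid.

Conversely, let $L$ be plausible. Then (i) and (ii) hold on all of $L$, and $\cT_2$ holds on all of $L^\perp$. Let $\Lambda_i$ be the span of all pairs $(a_i,\sigma_i)$ and $(a,\tau_i)$ that occur in $L$. By (i) it is isotropic. By $\cT_2$, the projection of $L^\perp$ to $E_1$ has dimension at most $2\ell h$. Its annihilator in $E_1$ is $L\cap E_1$, which therefore has dimension at least $2\ell h$. But $L\cap E_1\subseteq\bigoplus_i\Lambda_i$. It follows that $\dim\Lambda_i=h$ for all $i$, and that the projection of $L$ to $E_1$ equals $\bigoplus_i\Lambda_i$.

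Thus the blocks $(a_i,\sigma_i)$ of a random element of $L$ are independent and uniform on the $\Lambda_i$. Call $i$ \emph{bad} if $\Lambda_i$ contains some $(0,\sigma)$ with $\sigma\ne0$. A bad block violates (iii) with probability at least $2^{-h}$. If there were $2^h$ bad blocks, (iii) would hold with probability at most $1/e$. So fewer than $2^h$ blocks are bad.

Let $U$ be the projection of $L$ to $E_2$. If $(0,(\tau_i))\in U$, then $\tau_i=0$ unless $i$ is bad. By (ii) and the distance of $\mathcal K$, all $\tau_i$ vanish. So the coordinate $a$ is injective on $U$. On the other hand,
\[
D=\dim L\le2\ell h+\dim U+(2\ell h-h)
\]
gives $\dim U\ge h$. Hence $U=\{(a,(M_ia)_i):a\in\FF^h\}$ for some matrices $M_i$, and $L=(\bigoplus_i\Lambda_i)\oplus U\oplus E_3$. The graph of $M_i$ lies in $\Lambda_i$, so it equals $\Lambda_i$, and $M_i$ is symmetric. By (ii), $(M_i)_{i\le2\ell}$ is the encoding of its first $\ell$ terms. Therefore $L=L(M)$.\quad$\square$

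\pf{Theorem \ref{th:mq}}
We are given a quadratic system in $N$ unknowns, with $N$ large. Put $d=\lfloor(\log_2N)/5\rfloor$ and $b=\lfloor d^{1/5}\rfloor$. After adding fewer than $bd^2$ dummy unknowns, we may assume that $bd^2$ divides $N$.

\medskip\noindent\emph{Step 1: a unique solution.}
Add a random number of random affine equations, as in Valiant and Vazirani \cite{VV}. A solvable system then has exactly one solution with probability at least a constant times $1/N$, and an unsolvable one stays unsolvable. Next replace the equations by $2N$ random linear combinations of them. This preserves the solution set except with probability at most $2^{-N}$.

Index the equations by $(g,u)\in[d]\times[2N/d]$. Split the unknown vector into $x_1,\dots,x_b\in\FF^{N/b}$. Linear terms over $\FF$ can be written as squares, so the system takes the form
\begin{equation}\label{eq:system}
\sum_{j,j'\le b}x_j^TQ^{g,u}_{jj'}x_{j'}=c^{g,u}.
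\end{equation}

\medskip\noindent\emph{Step 2: a unique subspace.}
We check \eqref{eq:system} on random linear combinations, as in the Hadamard PCP and its vector-valued versions \cite{ALMSS,GLRSW}. Associate with $x$ a matrix $W(x)$ with $d$ columns. Its first $N/b$ rows form the block $(x_1,\dots,x_b,0,\dots,0)$. Its other rows are indexed by $(u,i,i',j,j')\in[2N/d]\times[b]^4$, and such a row has the entry $x_j^TQ^{g,u}_{ii'}x_{j'}$ in column $g$. The number of rows is $\ell d$, where $\ell$ is an integer and
\[
\ell d=N/b+2Nb^4/d=O(N/(\log N)^{1/5}).
\]
Apply Lemma \ref{lm:store} with this $\ell$ and $h=2d$. This is allowed since $2^h\le N^{2/5}\le\sqrt\ell$. A matrix $W$ with $d\times d$ blocks $W_1,\dots,W_\ell$ will be stored as
\begin{equation}\label{eq:shape}
M_i=\begin{pmatrix}0&W_i^T\\W_i&0\end{pmatrix}.
\end{equation}
For $v\in E$, split the vectors in $\pi(v)$ into halves, $a=(\alpha,\bar\alpha)$ and $\tau_i=(\bar\psi_i,\psi_i)$. Stack $\psi_1,\dots,\psi_\ell$ into one vector $(\xi,\gamma)$, with $\xi\in\FF^{N/b}$. Add to $\cT_1$ the following conditions on $(v,v',v'')$:
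\begin{enumerate}
\item[(iv)] $\alpha\cdot\bar\psi_i'+\bar\alpha'\cdot\psi_i=0$ for all $i\le\ell$;
\item[(v)] the last $d-b$ coordinates of $\bar\psi_i$ vanish for $i\le N/(bd)$;
\item[(vi)] $\xi^T\big(\sum_g\alpha_g''Q_{ii'}^{g,u}\big)\xi'=\sum_{j,j'\le b}\alpha_j\alpha'_{j'}\gamma''_{u,i,i',j,j'}$ for all $u$ and all $i,i'\le b$;
\item[(vii)] $\sum_{j,j'\le b}\gamma_{u,j,j',j,j'}=\sum_g\alpha_gc^{g,u}$ for all $u$.
\end{enumerate}
These conditions are linear, bilinear or trilinear. So the plausible subspaces are now exactly those $L(M)$ on which (iv)--(vii) hold identically, and each of them is valid.

Condition (iv) says that the diagonal blocks of each symmetric matrix $M_i$ vanish. Thus \eqref{eq:shape} holds for some $W$, with $(\xi,\gamma)=W\alpha$ and $\bar\psi_i=W_i^T\bar\alpha$. Condition (v) says that the top of $W$ has the form $(x_1,\dots,x_b,0,\dots,0)$. Comparing coefficients of $\alpha_j\alpha'_{j'}\alpha''_g$, condition (vi) then says that $W=W(x)$. Finally, (vii) is \eqref{eq:system}. So the plausible subspaces correspond bijectively to the solutions.

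\medskip\noindent\emph{Step 3: the measurements.}
Let $c$ be the constant of the algorithm, and let $\varepsilon$ be given by Lemma \ref{lm:rip}. Put $C=\max\{4t+2,\,32/c^2\}$ and $\varepsilon'=\min\{\varepsilon^2/2,\,c/4\}$. Fix $m\ge m_0(C,\varepsilon')$ with $4^{1-m}C^2\le\varepsilon'$. Note that $m$ does not depend on $N$.

The coordinates of the signal are the vertices of the graph. Write a signal as $(f_1,f_2)$, where $f_i$ is a function on $\cV_i$, extended by zero to $E^m$. Define the rational matrix $B$ by
\[
B(f_1,f_2)=(f_1-Yf_2,\ f_2-Tf_2)\in\RR^{E^m}\times\RR^{E^m}.
\]
Since $\|Yf_2\|_2=\|Tf_2\|_2$,
\begin{equation}\label{eq:B}
\|B(f_1,f_2)\|_2^2=\|f_1\|_2^2+\|f_2\|_2^2-2\langle f_1,Yf_2\rangle .
\end{equation}
Let $k=2k_0$, and form $A$ by \eqref{eq:A} with rational constants. Let $y$ have the first coordinate that $A$ assigns to every indicator of a $k$-set, and all other coordinates zero. All of this takes time $2^{O(Dm)}$.

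Suppose \eqref{eq:system} has exactly one solution, and let $L$ be the corresponding valid subspace. Put $S_1=L^m\subseteq\cV_1$ and $S_2=(L^\perp)^m\subseteq\cV_2$, and let $S$ be their disjoint union. Both sets are invariant and have size $k_0$, and $F1_{S_2}=1_{S_1}$. Hence $B1_S=0$, and $y=A1_S$ holds exactly.

Take $H_0$ of type (b). By \eqref{eq:B}, the two diagonal blocks of $I-B^TB-H_0$ vanish. By \eqref{eq:Y}, the entries of its off-diagonal block are $0$ on $S_1\times S_2$, are $1/k_0$ on stray edges, and are at most $2^{1-m}/k_0$ in absolute value elsewhere. By Lemma \ref{lm:stray}, any submatrix of this block with at most $Ck_0$ rows and columns has squared Frobenius norm at most $\varepsilon'+4^{1-m}C^2\le\varepsilon^2$. So $B$ $\varepsilon$-conceals $S$ at order $Ck_0\ge2s$. Lemma \ref{lm:rip} gives $\delta^A_{tk}\le\delta$.

\medskip\noindent\emph{Step 4: the decision.}
Run the algorithm on $(A,y,k)$, stopping it at its polynomial time bound, and form $J=\{i:\hat\beta_i\ge c/2\}$. On each side of the graph, select the $k_0$ vertices with the most neighbors in $J$ (all vertices, if there are fewer). Accept if $|J|\le Ck_0$ and one of the two selections sends at least $ck_0^2/2$ edges to $J$.

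If the solution is unique, \eqref{eq:J} holds with probability at least $2/3$. Then $J$ contains at least $ck_0/2$ vertices of $S_1$ or of $S_2$. As $S_1\times S_2$ is complete bipartite, we accept. If there is no solution, every edge is stray. Lemma \ref{lm:stray} and $\varepsilon'<c/2$ then show that we reject, whatever the algorithm returns.

Repeating the procedure $O(N)$ times decides the original system with bounded error. The total time is $2^{O(Dm)}=2^{O(N/(\log N)^{1/5})}$ times a polynomial in the input length. This contradicts Hypothesis A.\quad$\square$

\pf{Proposition \ref{pr:matrix}}
In the proof of Theorem \ref{th:alg}, let $x=\sum_i\sigma_iu_iv_i^T$ be a singular value decomposition, and let $U=\|x\|_*u_iv_i^T$ with probability $\sigma_i/\|x\|_*$. Then $U_j$ has rank at most $j$, and $\|X\|_*\le\sqrt r\|X\|_F$. The rest of that proof is unchanged.

In the two reductions, use \eqref{eq:M} in place of \eqref{eq:A}, append zeros to $y$, and take $r=k$. The signal is the diagonal matrix with diagonal $1_S$, and Lemma \ref{lm:rip} supplies the RIP. If $\hat X$ is the output of the algorithm, then $\hat\beta={\rm diag}(\hat X)$ satisfies $\|\hat\beta-1_S\|_2\le\|\hat X-X\|_F$. Both arguments then proceed as before.\quad$\square$

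\end{document}
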